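# Approximate Low-Degree Testing over the Reals without Noise Amplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study *approximate low-degree testing*. We are given query access to $f:\mathbb R^n\to\mathbb R$ and samples from an unknown distribution $\mathcal D$. We must accept if $f$ is pointwise within $\sigma$ of a polynomial of total degree at most $d$. We must reject if every such polynomial differs from $f$ by more than $C\sigma$ on a set of mass more than $\varepsilon$.

The tester of Arora, Bhattacharyya, Fleming, Kelman, and Yoshida [SODA'23] needs a gap of $C=2^{(2n)^{O(d)}}$. We show that $C=1+\eta$ suffices for every $\eta>0$, and the constant $1$ is optimal. Our tester makes $O(d^3+d/\varepsilon)$ queries, all in a ball $\mathrm{poly}(n,d)/\eta$ times larger than one carrying most of $\mathcal D$. Some enlargement is necessary: for Gaussian $\mathcal D$, a one-sided tester that stays at the scale of $\mathcal D$ needs either the gap or the number of queries to be $2^{\Omega(d)}$. In that setting we achieve the gap $(2d\log(2/\varepsilon))^{O(d)}$, which is independent of $n$.

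## 1 Introduction

Deciding from a few values whether a function is a low-degree polynomial is a basic task in program checking, property testing, and probabilistic proof systems. Over finite fields it has been understood since the work of Rubinfeld and Sudan [RS96]. A program that computes with real numbers, however, returns only approximate values. A tester for such a program has to tolerate noise, and should certify an accuracy close to the noise that it tolerates.

We work in the distribution-free model of [ABFKY23]. Let $\mathcal P_d$ be the class of $n$-variate polynomials of total degree at most $d$, and let $B(r)$ be the closed Euclidean ball of radius $r$ about the origin.

**Approximate Low-Degree Testing Problem.** *Let $\sigma>0$ be a noise bound, $C\ge1$ a gap, and $\varepsilon\in(0,1)$. A tester may query a Borel function $f:\mathbb R^n\to\mathbb R$ and sample from a distribution $\mathcal D$ on $\mathbb R^n$.*

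- *It must never reject if $f$ is **$\sigma$-close**, meaning that some $p\in\mathcal P_d$ has $|f-p|\le\sigma$ everywhere.*
- *It must reject with probability at least $2/3$ if $f$ is **$(\varepsilon,C\sigma)$-far**, meaning that every $p\in\mathcal P_d$ has $\Pr_{x\sim\mathcal D}[|f(x)-p(x)|>C\sigma]>\varepsilon$.*

Arora, Bhattacharyya, Fleming, Kelman, and Yoshida [ABFKY23] gave a tester whose query complexity does not depend on $n$. Its gap is $2^{(2n)^{O(d)}}$, times a factor that grows with the radius of $\mathcal D$. Arora, Kelman, and Meir [AKM25] reduced the number of queries to $O(d^5+d^2/\varepsilon)$, and this tester is a subroutine in recent work on testing sparsity [ABJS26]. To our knowledge, it has remained open whether the gap must depend on $n$ and $d$ at all.

### 1.1 Main results

We show that it need not.

**Theorem 1.1.** *Let $\eta\in(0,1]$, and let $R>0$ satisfy $\mathcal D(B(R))\ge1-\varepsilon/2$. There is a tester with gap $C=1+\eta$ that uses $O(1/\varepsilon)$ samples and $O(d^3+d/\varepsilon)$ queries. All queries lie in $B(L)$, where $L=O(n^{3/2}d^{10}R/\eta)$, so closeness is needed only on that ball.*

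The hidden constants are absolute. A gap below $1$ is impossible, because the two cases then overlap. To see this, let $f=\pm\sigma$ alternate in sign along many points of a line, and let $\mathcal D$ be uniform on those points.

The tester need not be told $R$. The largest norm among $\lceil10/\varepsilon\rceil$ preliminary samples (or any positive number, if this is zero) is a valid choice with probability at least $1-e^{-5}$.

Theorem 1.1 uses queries far outside the bulk of $\mathcal D$. If the auxiliary queries must stay in a prescribed ball $B(L)$ with $L\le R$, the same algorithm has gap $(\mathrm{poly}(n,d)\,R/L)^{2d}$; see Theorem 3.1. For the Gaussian distribution, we can remove the dependence on $n$ without changing the scale at all.

**Theorem 1.2.** *For $\mathcal D=N(0,I_n)$, there is a tester with gap $(2d\log(2/\varepsilon))^{O(d)}$ that makes $O(d^4+d/\varepsilon)$ queries, each distributed according to $\mathcal D$.*

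At this scale an exponential dependence on $d$ cannot be avoided.

**Theorem 1.3.** *Let $\mathcal D=N(0,I_n)$ and $\varepsilon=1/10$, and let $n$ be sufficiently large in terms of $d$. A tester, adaptive or not, that makes at most $q$ queries, all in $B(1.1\sqrt n)$, must have gap*
$$C>\frac{(5/4)^d}{220\sqrt q}.$$

| Result | Distribution | Auxiliary queries | Gap | Queries |
|---|---|---|---|---|
| [ABFKY23, AKM25] | mostly in $B(R)$ | unrestricted | $2^{(2n)^{O(d)}}$, growing with $R$ | $O(d^5+d^2/\varepsilon)$ |
| Theorem 1.1 | mostly in $B(R)$ | radius $\mathrm{poly}(n,d)R/\eta$ | $1+\eta$ | $O(d^3+d/\varepsilon)$ |
| Theorem 3.1 | mostly in $B(R)$ | radius $L\le R$ | $(\mathrm{poly}(n,d)R/L)^{2d}$ | $O(d^3+d/\varepsilon)$ |
| Theorem 1.2 | Gaussian | drawn from $\mathcal D$ | $(2d\log(2/\varepsilon))^{O(d)}$ | $O(d^4+d/\varepsilon)$ |
| Theorem 1.3 | Gaussian | radius $1.1\sqrt n$ | $\Omega((5/4)^d/\sqrt q)$ | $q$ |

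**Remark.** Theorem 1.1 determines the optimal gap. We do not claim that its query complexity or its radius $L$ is optimal. Theorems 1.2 and 1.3 also leave a factor of $\log d$ in the exponent unresolved.

### 1.2 Main technical contributions

The analysis rests on two stability theorems. The first passes from lines to the whole space with an absolute constant, at the price of shrinking the ball. It refers to a set $\mathcal T\subset[-1,1]$ of $O(d)$ nodes, fixed in Definition 2.4.

**Theorem 1.4 (Stability on an inner ball).** *Let $g:B(2r)\to\mathbb R$ be bounded and Borel. Suppose that for all $x,y\in B(r)$, the function $s\mapsto g(x+sy)$ is within $\sigma$ of a polynomial of degree at most $d$ on $\mathcal T$. Then some $P\in\mathcal P_d$ satisfies*
$$|g(x)-P(x)|\le4\sigma\qquad\text{for all }|x|\le\frac{r}{5000\,d\sqrt n}.$$

The second tolerates arbitrary outliers and does not involve $n$. It refers to a linear combination $Df(x,y)$ of $2d+3$ values of $f$, defined in (4.1), which vanishes when $f\in\mathcal P_d$.

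**Theorem 1.5 (Robust stability in Gaussian space).** *Let $X,Y$ be independent standard Gaussian vectors, let $a>0$, and let $0<\delta\le1/(15(2d+2)^3)$. Suppose that $\Pr[|Df(X,Y)|>a]\le\delta$. Then there are a function $f^*$ and $P\in\mathcal P_d$ with*
$$\Pr[f^*(X)\ne f(X)]\le4\delta\qquad\text{and}\qquad\big(\mathbb E|f^*(X)-P(X)|^2\big)^{1/2}\le(2d)^{O(d)}a.$$

### 1.3 Related Work

Approximate self-testing began with [GLRSW91, ABCG93]. Ergün, Kumar, and Rubinfeld [EKR01] and Kiwi, Magniez, and Santha [KMS03] treated polynomials on finite rational domains under the uniform distribution. Fleming and Yoshida [FY20] introduced Gaussian self-correction for distribution-free linearity testing on $\mathbb R^n$, and [ABFKY23] extended it to higher degree. Low-degree tests also appear in recent proof systems for approximate arithmetic [DGMM26].

Stability statements that assume small differences on *every* line are classical. On the whole space they are due to Albert and Baker [AB83]. On convex bodies they are Whitney-type inequalities, whose constants grow with the dimension in general [BK00]. A tester only learns about most lines, so these results do not apply to it directly.

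### 1.4 Technical Overview

Our starting point is the method for robust regression of Arora, Bhattacharyya, Boban, Guruswami, and Kelman [ABBGK24], which extends that of Kane, Karmalkar, and Price [KKP17].

#### 1.4.1 The regression algorithm and its analysis

Cut $[-1,1]$ at the extrema of the Chebyshev polynomial of degree $m$. On each resulting cell, a polynomial of degree $d$ varies by only $O(d/m)$ times its supremum. One value per cell therefore controls the polynomial, and a median protects that value from outliers. Repeating the fit on the residual gives error $O(\sigma)$, with no dependence on $d$.

In $n$ variables this needs at least $d^n$ samples, and it assumes that a polynomial underlies the data. A tester can afford neither, so we apply the method only along lines and curves.

#### 1.4.2 Our results

**A constant gap.** The usual test predicts $f(x)$ from $d+1$ equally spaced points on a line. Its binomial weights amplify noise exponentially in $d$. Using one point from each of $8d$ Chebyshev cells, we get weights whose absolute values sum to at most $2$.

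We take the median of this prediction over random lines and run the row-and-column argument of [RS96]. As in [FY20, ABFKY23], we use the fact that small shifts barely change a Gaussian. The result is a function that passes the test on every short line near the origin. Theorem 1.4, proved by Steklov-type averaging, then gives a polynomial $P$ within $O(\sigma)$ of it.

**From a constant to $1+\eta$.** Here we use near-constancy on a cell again. We join $0$ to a sample $x$ by a random parabola, a device from [GS92], parametrized so that both points lie in a tiny part of one cell. Along the parabola, the error of the fitted polynomial is a polynomial of size $O(\sigma)$, so it is almost the same at $0$ as at $x$. Hence $P(x)-P(0)$ can be estimated to within $\eta\sigma$. The value $P(0)$ is not needed, since we only check the spread of the residuals.

**Staying at one scale.** For Theorem 1.2 we replace lines by ellipses that preserve the Gaussian measure, and we iterate the median step. Each round multiplies the error by $2^{O(d)}$ and squares the probability of an outlier. The limit is square integrable, so Hermite analysis applies. The squaring comes from hypercontractivity, which has been used for error reduction in discrete settings [KM22, ABPSS24].

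**Organization.** Section 2 collects preliminaries. Section 3 proves Theorems 1.1 and 1.4, Section 4 proves Theorems 1.2 and 1.5, and Section 5 proves Theorem 1.3.

## 2 Preliminaries

**Notations.** Throughout, $d\ge1$, $[m]=\{1,\dots,m\}$, and logarithms are to base $2$. We write $|x|$ for the Euclidean norm and $\mathcal N_s$ for $N(0,s^2I_n)$. For a univariate $u$, put $\|u\|=\max_{[-1,1]}|u|$. By $\operatorname{med}$ we mean the smallest median. By Fubini's theorem, $x\mapsto\operatorname{med}_Z F(x,Z)$ is Borel whenever $F$ is.

**Fact 2.1.** *If $|\operatorname{med}X-v|>a$, then $\Pr[|X-v|>a]\ge1/2$.*

**Fact 2.2 (from Pinsker's inequality).** *If a Gaussian vector has independent coordinates with standard deviations at least $s$, then shifting it by $\mu$ changes its law by at most $|\mu|/(2s)$ in total variation.*

Write $\Delta_hu(t)=u(t+h)-u(t)$.

**Theorem 2.3 (Whitney [Whi57], with the constant of Sendov [Sen87]).** *Let $u$ be continuous on a compact interval $I$. Suppose $|\Delta_h^{d+1}u(t)|\le a$ whenever $t$ and $t+(d+1)h$ lie in $I$. Then $u$ is within $6a$ of a polynomial of degree at most $d$ on $I$.*

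**Definition 2.4 (Chebyshev partition and nodes).** Let $m=8d$. For $j\in[m]$, the $j$-th cell is $[\cos\frac{\pi j}m,\cos\frac{\pi(j-1)}m]$, and its node is $t_j=\cos\frac{(2j-1)\pi}{2m}$. Since $m$ is even, $|t_j|\ge\sin\frac\pi{2m}\ge1/m$. Put
$$\mathcal T=\{t_j:j\in[m]\}\cup\{i/(d+1):0\le i\le d+1\}.$$
Then $0\in\mathcal T$ and $|\mathcal T|\le2m$.

Call $\tau$ *admissible* if $0<\tau\le1/(2m)$ or $\tau\ge2$. Put $W=2\pi d\tau$ in the first case and $W=4(2\tau)^{2d}$ in the second.

The next lemma is a dual form of the piecewise constant approximation in [KKP17, ABBGK24]. The norming inequality in its proof is classical [EZ64].

**Lemma 2.5 (Weights).** *For admissible $\tau$, there are $c,w\in\mathbb R^m$ with $\|c\|_1\le2$ and $\|w\|_1\le W$ such that every polynomial $u$ of degree at most $2d$ satisfies*
$$u(0)=\sum_jc_ju(t_j),\qquad u(\tau)-u(0)=\sum_jw_ju(t_j).$$

*Proof.* By Bernstein's inequality, $\theta\mapsto u(\cos\theta)$ is $2d\|u\|$-Lipschitz. So $|u-u(t_j)|\le\frac\pi8\|u\|$ on the $j$-th cell, and hence $\|u\|\le2\max_j|u(t_j)|$. By the Hahn–Banach theorem, a linear functional bounded by $A\|u\|$ is therefore a combination of the values $u(t_j)$ with $\ell_1$ norm at most $2A$.

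For $u(0)$ we take $A=1$. For $u(\tau)-u(0)$ with $\tau\le1/(2m)$, the Lipschitz bound gives $A=2d\arcsin\tau\le\pi d\tau$. For $\tau\ge2$, Chebyshev's growth bound $|u(\tau)|\le(2\tau)^{2d}\|u\|$ gives $A=2(2\tau)^{2d}$. ∎

The weights can be found by linear programming.

**Definition 2.6 (Passing lines).** The line with base $x$ and direction $y$ *passes* if some polynomial $u$ of degree at most $d$ has $|f(x+sy)-u(s)|\le\sigma$ for all $s\in\mathcal T$. Otherwise it *fails*.

Define the prediction $\Phi(x,y)=\sum_jc_jf(x+t_jy)$. By Lemma 2.5, a passing line satisfies
$$|f(x)-\Phi(x,y)|\le3\sigma.\tag{2.1}$$

## 3 Main algorithmic result

**Theorem 3.1 (Generalized version of Theorem 1.1).** *Let $\tau$ be admissible and let $\mathcal D(B(R))\ge1-\varepsilon/2$. Algorithm 2 uses $O(1/\varepsilon)$ samples and $O(d^3+d/\varepsilon)$ queries. It queries only samples in $B(R)$ and auxiliary points in $B(L)$, where $L=O(n^{3/2}d^9R/\tau)$.*

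*It accepts if $f$ is within $\sigma$ of some $p\in\mathcal P_d$ on $B(R)\cup B(L)$. It rejects with probability at least $0.9$ if $f$ is $(\varepsilon,(1+60W)\sigma)$-far.*

Theorem 1.1 is the case $\tau=\eta/(400d)$, for which $60W<\eta$. The third row of the table follows by taking $\tau=\mathrm{poly}(n,d)R/L$.

We use the scales
$$\rho=200m^3R/\tau,\qquad r=55000\,dn\rho,\qquad S=50m^3r,\qquad L=1000m^{3/2}\sqrt n\,S.$$
For $x,Y\in\mathbb R^n$, define
$$\Gamma_{x,Y}(t)=\frac t\tau\,x+\frac{t(t-\tau)}{1+\tau}\,Y,\qquad \Psi(x,Y)=\sum_jw_jf(\Gamma_{x,Y}(t_j)).$$
The curve $\Gamma_{x,Y}$ passes through $0$ at $t=0$ and through $x$ at $t=\tau$. It has degree two, so Lemma 2.5 gives
$$\sum_jw_jP(\Gamma_{x,Y}(t_j))=P(x)-P(0)\qquad\text{for all }P\in\mathcal P_d.\tag{3.1}$$
Put $b_j=|t_j(t_j-\tau)|/(1+\tau)$. Admissibility gives $1/(4m^2)\le b_j\le1$. If $|x|\le R$ and $|Y|\le10\rho\sqrt n$, then
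$$|\Gamma_{x,Y}(t_j)|\le11\rho\sqrt n=\frac r{5000\,d\sqrt n}.\tag{3.2}$$

A random line has *type* $(a,b)$ if its base and direction are independent, with laws $\mathcal N_a$ and $\mathcal N_b$. We use the following list of at most $5m^2$ types, with repetitions kept. Here $j\in[m]$ and $s\in\mathcal T$.

- $A_j=(|t_j|S,\ |t_j|S)$
- $B_{s,j}=(|t_j|\sqrt{1+s^2}\,S,\ S)$
- $C_{s,j}=(|t_j|S,\ \sqrt{1+s^2}\,S)$
- $E_j=(b_j\rho,\ S)$

> **Algorithm 1 (Line test).**
> 1. For each type in the list, draw $300$ independent lines.
> 2. Skip any line with a point $x+sy$, $s\in\mathcal T$, outside $B(L)$.
> 3. Reject if one of the remaining lines fails.

> **Algorithm 2 (Tester).**
> 1. Run Algorithm 1.
> 2. Draw $\lceil20/\varepsilon\rceil$ independent pairs $(x_i,Y_i)\sim\mathcal D\times\mathcal N_\rho$. Keep those with $|x_i|\le R$ and $|Y_i|\le10\rho\sqrt n$.
> 3. For each kept pair, compute the residual $e_i=f(x_i)-\Psi(x_i,Y_i)$.
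> 4. Reject if two residuals differ by more than $2(1+W)\sigma$. Otherwise accept.

Call $f$ *good* if the failure probabilities of the listed types sum to at most $1/100$. The following statement is the core of the analysis, and is proved in Section 3.1.

**Theorem 3.2 (Increments of a good function).** *If $f$ is good, there is $P\in\mathcal P_d$ with the following property. For every $x\in B(R)$, with probability at least $0.96$ over $Y\sim\mathcal N_\rho$, we have $|Y|\le10\rho\sqrt n$ and*
$$|\Psi(x,Y)-(P(x)-P(0))|\le59W\sigma.$$

*Proof of Theorem 3.1.* Algorithm 1 makes at most $3000m^3$ queries, and each kept pair costs $m+1$ more. By (3.2), the points on the curves lie in $B(L)$.

*Completeness.* Suppose $|f-p|\le\sigma$ on $B(R)\cup B(L)$. Then every queried line passes. By (3.1), every residual lies within $(1+W)\sigma$ of $p(0)$. So the tester accepts.

*Soundness when $f$ is not good.* Some drawn line fails with probability at least $1-e^{-3}$. Each point considered in Algorithm 1 is a centered Gaussian with mean square norm at most $3nS^2$. By Markov's inequality, some line is skipped with probability at most $3000m^3\cdot3nS^2/L^2<0.01$. So the tester rejects with probability at least $0.9$.

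*Soundness when $f$ is good.* Put $\beta=(1+60W)\sigma$ and suppose $f$ is $(\varepsilon,\beta)$-far. Take $P$ from Theorem 3.2, let $V=f-P$, and let $\nu$ be the restriction of $\mathcal D$ to $B(R)$. Since $P+b\in\mathcal P_d$ for every constant $b$,
$$\nu(|V-b|>\beta)>\varepsilon/2\qquad\text{for all }b\in\mathbb R.$$
Let $a=\inf\{v:\nu(V\le v)\ge\varepsilon/4\}$. Then $\nu(V\le a)\ge\varepsilon/4$ and $\nu(V<a)\le\varepsilon/4$. Taking $b=a+\beta$ gives $\nu(V>a+2\beta)>\varepsilon/4$.

With probability at least $1-2e^{-5}$, the samples therefore include points $x_i,x_{i'}\in B(R)$ with $V(x_i)\le a$ and $V(x_{i'})>a+2\beta$. Choose the first such indices. The vectors $Y_i,Y_{i'}$ are independent of the samples, so with probability at least $0.92$ the conclusion of Theorem 3.2 holds for both. Then both pairs are kept, and
$$e_{i'}-e_i>2\beta-118W\sigma=2(1+W)\sigma.$$
The tester rejects with probability at least $0.92-2e^{-5}>0.9$. ∎

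### 3.1 Median-based recovery

Define the corrected function
$$g(x)=\operatorname{med}_{Z\sim\mathcal N_S}\Phi(x,Z).$$

**Lemma 3.3.** *If $f$ is good, then $g$ is bounded on $B(2r)$. Moreover, for all $x,y\in B(r)$, the function $s\mapsto g(x+sy)$ is within $14\sigma$ of a polynomial of degree at most $d$ on $\mathcal T$.*

*Proof.* Choose $M$ with $\sum_j\Pr[|f(t_jZ)|>M]\le0.1$. For $|x|\le2r$, Fact 2.2 shows that replacing each $t_jZ$ by $x+t_jZ$ increases this sum by at most $m^2r/S\le0.1$. So $|\Phi(x,Z)|\le2M$ with probability more than $1/2$, and $|g(x)|\le2M$ by Fact 2.1.

Now fix $x,y\in B(r)$. Let $Z,Z',Z''\sim\mathcal N_S$ be independent, and put $x_s=x+sy$ and $Z_s=Z+sZ'$. For $j\in[m]$ and $s\in\mathcal T$, consider the lines

- (A) with base $x+t_jZ$ and direction $y+t_jZ'$;
- (B) with base $x_s+t_jZ_s$ and direction $Z''$;
- (C) with base $x_s+t_jZ''$ and direction $Z_s$.

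These are lines of types $A_j$, $B_{s,j}$, and $C_{s,j}$, each shifted by a vector of norm at most $2r$ in $\mathbb R^{2n}$. All standard deviations are at least $S/m$. By Fact 2.2 and a union bound, some line fails with probability at most
$$0.01+5m^2\cdot mr/S=0.11.$$
Hence we can fix $Z$ and $Z'$ so that all the lines pass with probability more than $1/2$ over $Z''$.

For such a $Z''$, put $\Sigma_s=\sum_{j,k}c_jc_kf(x_s+t_jZ_s+t_kZ'')$. Apply (2.1) to the lines (B), and then to the lines (C), summing each time with the weights $c_j$. This gives
$$|\Phi(x_s,Z_s)-\Sigma_s|\le6\sigma,\qquad|\Phi(x_s,Z'')-\Sigma_s|\le6\sigma.$$
By Fact 2.1, $|g(x_s)-\Phi(x_s,Z_s)|\le12\sigma$ for every $s\in\mathcal T$.

The point with parameter $s$ on the $j$-th line (A) is $x_s+t_jZ_s$. Let $u_j$ be a polynomial witnessing that this line passes. Then $|\Phi(x_s,Z_s)-\sum_jc_ju_j(s)|\le2\sigma$ on $\mathcal T$. Adding the two errors proves the lemma. ∎

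*Proof of Theorem 3.2.* By Lemma 3.3 and Theorem 1.4, some $P\in\mathcal P_d$ has $|g-P|\le56\sigma$ on $B(11\rho\sqrt n)$.

Let $\Omega=\{v:|f(v)-g(v)|>3\sigma\}$. By Fact 2.1 and (2.1), a line with base $v\in\Omega$ and direction drawn from $\mathcal N_S$ fails with probability at least $1/2$. Goodness, applied to the types $E_j$, gives
$$\sum_j\mathcal N_{b_j\rho}(\Omega)\le0.02.$$

Fix $x\in B(R)$. The law of $\Gamma_{x,Y}(t_j)$ is $\mathcal N_{b_j\rho}$ shifted by a vector of norm at most $R/\tau$. By Fact 2.2, the shift changes probabilities by at most $2m^2R/(\tau\rho)=1/(100m)$. Also, $|Y|\le10\rho\sqrt n$ with probability at least $0.99$.

So with probability at least $0.96$, this bound on $|Y|$ holds and no point $\Gamma_{x,Y}(t_j)$ lies in $\Omega$. By (3.2), we then have $|f-P|\le59\sigma$ at all these points. The claim follows from (3.1) and $\|w\|_1\le W$. ∎

### 3.2 From lines to a polynomial

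*Proof of Theorem 1.4.* The hypothesis has two consequences for $x,y\in B(r)$. The Chebyshev nodes give the first, and the equally spaced nodes give the second:
$$\Big|g(x)-\sum_jc_jg(x+t_jy)\Big|\le3\sigma,\qquad|\Delta^{d+1}_{y/(d+1)}g(x)|\le2^{d+1}\sigma.\tag{3.3}$$

Let $\xi_0,\dots,\xi_{d+1}$ be independent and uniform in the unit ball. Put $h=r/(4(d+2))$ and
$$F_j(x)=\mathbb E\,g\big(x+t_jh(\xi_0+\dots+\xi_{d+1})\big).$$
Averaging the first inequality in (3.3) gives
$$\Big|g(x)-\sum_jc_jF_j(x)\Big|\le3\sigma\qquad\text{on }B(r).\tag{3.4}$$
It remains to show that each $F_j$ is close to its Taylor polynomial.

Fix $j$ and put $a=|t_j|h$. Define the averaging operator $\mathsf A\psi(x)=\mathbb E\psi(x+a\xi_0)$, and let $g_0=\mathsf Ag$. Then $F_j=\mathsf A^{d+1}g_0$.

Since $g$ is bounded, $g_0$ is continuous on $B(r/2)$. By the second inequality in (3.3), its differences of order $d+1$ inside $B(r/2)$ are at most $2^{d+1}\sigma$. By Theorem 2.3, on every chord of $B(r/2)$ the function $g_0$ is within $6\cdot2^{d+1}\sigma$ of a polynomial of degree at most $d$.

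Let $v$ be a unit vector, and let $\omega_n$ be the volume of the unit ball in $\mathbb R^n$. Integrating along chords parallel to $v$ shows that, for continuous $\psi$, the function $\mathsf A\psi$ is $C^1$ and
$$\partial_v\mathsf A\psi(x)=\frac{\omega_{n-1}}{a\,\omega_n}\,\mathbb E\big[\psi(x+az+a\ell v)-\psi(x+az-a\ell v)\big].$$
Here $z$ is uniform in the unit ball of $v^\perp$, and $\ell=\sqrt{1-|z|^2}$. Recall that $\omega_{n-1}/\omega_n\le\sqrt n$.

Apply this formula $d+1$ times. It shows that $F_j$ is $C^{d+1}$ on $B(r/4)$. It also expresses $\partial_v^{d+1}F_j(x)$ as $(\omega_{n-1}/(a\omega_n))^{d+1}$ times an average of $(d+1)$-fold differences of $g_0$ in direction $v$, with varying steps. Each such difference uses $2^{d+1}$ points on one chord of $B(r/2)$, and it annihilates polynomials of degree at most $d$. Therefore
$$|\partial_v^{d+1}F_j(x)|\le6\sigma\,(4\sqrt n/a)^{d+1}\qquad\text{on }B(r/4).$$

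Let $P_j\in\mathcal P_d$ be the Taylor polynomial of $F_j$ at $0$. We have $(d+1)!\ge((d+1)/e)^{d+1}$. Since $|t_j|\ge1/(8d)$, we also have $a(d+1)\ge r/(96d)$. Taylor's theorem along the segment from $0$ to $x$ now gives, for $|x|\le r/(5000d\sqrt n)$,
$$|F_j(x)-P_j(x)|\le6\sigma\Big(\frac{384e\,d\sqrt n\,|x|}r\Big)^{d+1}\le\frac\sigma2.$$
By (3.4) and $\|c\|_1\le2$, the polynomial $P=\sum_jc_jP_j$ is within $4\sigma$ of $g$ on this ball. ∎

## 4 Testing at the scale of the distribution

In this section $X,Y,Z,Z'$ are independent standard Gaussian vectors, and all norms are taken with respect to Gaussian measure.

For $0\le i\le d$, let $\alpha_i=i/(10d)$. Let $\lambda_i$ be the Lagrange weights satisfying $u(1)=\sum_i\lambda_iu(\alpha_i)$ whenever $\deg u\le d$. Then $|\lambda_i|\le(10d)^d/(i!\,(d-i)!)$, so
$$\kappa:=1+\sum_i|\lambda_i|\le60^d.$$
Put $k=2d+2$. List the angles $\pm\arccos\alpha_i$ as $\theta_1,\dots,\theta_k$, and give each the corresponding weight $\mu_j=\lambda_i/2$. Set $\theta_0=0$ and $[x,y]_j=x\cos\theta_j+y\sin\theta_j$. Define
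$$Hf(x,y)=\sum_{j=1}^k\mu_jf([x,y]_j),\qquad Df(x,y)=f(x)-Hf(x,y).\tag{4.1}$$
For $p\in\mathcal P_d$, the even part of $\theta\mapsto p(x\cos\theta+y\sin\theta)$ is a polynomial of degree at most $d$ in $\cos\theta$. Hence $Dp=0$.

Let $U_\alpha h(x)=\mathbb Eh(\alpha x+\sqrt{1-\alpha^2}\,Z)$. Nelson's hypercontractive inequality [Nel73] states that $\|U_\alpha h\|_q\le\|h\|_p$ whenever $1<p\le q$ and $\alpha^2\le(p-1)/(q-1)$, in every dimension. Taking $p=5/4$ and $q=25$ gives
$$\|U_\alpha h\|_{25}\le(\mathbb Eh)^{4/5}\qquad\text{for }0\le h\le1,\quad0\le\alpha\le1/10.\tag{4.2}$$

**Lemma 4.1 (Refinement).** *Suppose $\Pr[|Df|>a]\le\delta\le1/(15k^3)$. Then there is a function $f'$ with*
$$\Pr[f'\ne f]\le2\delta\qquad\text{and}\qquad\Pr[|Df'|>4\kappa^2a]\le\delta^2.$$

*Proof.* Let $\mathcal B=\{(x,y):|Df(x,y)|>a\}$, and let $g(x)=\operatorname{med}_ZHf(x,Z)$. Consider the array
$$V_{ij}=\big[[x,Y]_i,[Z,Z']_i\big]_j=\big[[x,Z]_j,[Y,Z']_j\big]_i,\qquad0\le i,j\le k.$$
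Call the $i$-th column *bad* if $([x,Y]_i,[Z,Z']_i)\in\mathcal B$. Call the $j$-th row *bad* if $([x,Z]_j,[Y,Z']_j)\in\mathcal B$.

First fix $x$. If no row or column with index in $[k]$ is bad, then $Hf(x,Y)$ and $Hf(x,Z)$ are both within $\kappa a$ of $\sum_{i,j\ge1}\mu_i\mu_jf(V_{ij})$. The probability that one of these rows or columns is bad is at most
$$\psi(x):=2\sum_{j=1}^kU_{\cos\theta_j}h(x),\qquad\text{where }h(v)=\Pr[(v,Y)\in\mathcal B].$$
By Fact 2.1, applied in the variable $Y$,
$$\Pr_Z\big[|Hf(x,Z)-g(x)|>2\kappa a\big]\le2\psi(x).\tag{4.3}$$

Now fix $Y=y$ as well, and put $x_i=[x,y]_i$. We want a choice of $(Z,Z')$ with two properties:

- no row $j\in[k]$ is bad;
- $|Hf(x_i,[Z,Z']_i)-g(x_i)|\le2\kappa a$ for all $0\le i\le k$.

Each $[Z,Z']_i$ is a standard Gaussian. So by (4.3), the probability that one of these properties fails is at most
$$\Xi(x,y)=\sum_{j=1}^kU_{\cos\theta_j}\mathbf 1_{\mathcal B}(x,y)+2\sum_{i=0}^k\psi(x_i),$$
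where the operators in the first sum act on $\mathbb R^{2n}$.

If $\Xi(x,y)<1$, a suitable choice exists. Since $Hf(x_i,[Z,Z']_i)=\sum_j\mu_jf(V_{ij})$, it gives
$$|Dg(x,y)|\le2\kappa^2a+\Big|\sum_{j\ge1}\mu_j\Big(f(V_{0j})-\sum_{i\ge1}\mu_if(V_{ij})\Big)\Big|\le3\kappa^2a.$$
By (4.2), $\|\Xi\|_{25}\le(k+4k(k+1))\delta^{4/5}\le6k^2\delta^{4/5}$. Hence
$$\Pr[\Xi\ge1]\le(6k^2)^{25}\delta^{20}\le\delta^2.$$

Finally, let $f'=f$ where $|f-g|\le a$, and let $f'=g$ elsewhere. Fact 2.1 gives $\Pr[f'\ne f]\le2\delta$. Since $|f'-g|\le a$ everywhere, we have $|Df'|\le|Dg|+\kappa a$. ∎

**Lemma 4.2 (Tails).** *For a function $F$, let $\pi(s)=\Pr[|F(X)|>s]$. Then for all $s>0$,*
$$\pi(2\kappa s)\le2\Pr[|DF|>\kappa s]+(2k)^{25}\pi(s)^{20}.$$

*Proof.* Suppose $|F(x)|>2\kappa s$. For each $y$, either $|DF(x,y)|>\kappa s$, or $|F([x,y]_j)|>s$ for some $j\in[k]$. So at least one of the quantities
$$\Pr_Y[|DF(x,Y)|>\kappa s]\qquad\text{and}\qquad\sum_{j=1}^kU_{\cos\theta_j}\mathbf 1_{\{|F|>s\}}(x)$$
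is at least $1/2$. Apply Markov's inequality to the first. Apply it to the $25$th power of the second, using (4.2). ∎

*Proof of Theorem 1.5.* Iterate Lemma 4.1, starting from $f_0=f$. With $a_\ell=(4\kappa^2)^\ell a$ and $\delta_\ell=\delta^{2^\ell}$, we obtain functions satisfying
$$\Pr[|Df_\ell|>a_\ell]\le\delta_\ell,\qquad\Pr[f_{\ell+1}\ne f_\ell]\le2\delta_\ell.$$
By the Borel–Cantelli lemma, the sequence $f_\ell(x)$ is eventually constant for almost every $x$. Its limit $f^*$ satisfies $\Pr[f^*\ne f_\ell]\le4\delta_\ell$. It follows that $\Pr[|Df^*|>a_\ell]\le6k\delta_\ell$.

Put $A=16\kappa^4=2^{O(d)}$. Then
$$\mathbb E|Df^*|^2\le a^2\Big(1+6k\sum_{\ell\ge0}A^{\ell+1}2^{-2^\ell}\Big)\le A^{O(\log\log A)}a^2=(2d)^{O(d)}a^2.\tag{4.4}$$

We next show that $f^*$ is square integrable. Apply Lemma 4.2 to $F=f^*$. Since $\pi(s)\to0$, there is $s_1$ such that the last term of the lemma is at most $\pi(s)/(8\kappa^2)$ for $s\ge s_1$. Put $I(T)=\int_0^Ts\pi(s)\,ds$. Multiplying the inequality by $s$ and integrating over $[s_1,T]$ gives
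$$I(2\kappa T)\le I(2\kappa s_1)+4\,\mathbb E|Df^*|^2+\tfrac12I(T).$$
Since $I(T)\le I(2\kappa T)<\infty$, the function $I$ is bounded. So $f^*\in L^2$.

We may now write
$$\mathbb E[Df^*(X,Y)\mid X]=\Big(f^*-\sum_i\lambda_iU_{\alpha_i}f^*\Big)(X).$$
This operator multiplies the Hermite component of degree $j$ by $1-\sum_i\lambda_i\alpha_i^j$. That number is the error at $1$ in interpolating $t^j$ at $\alpha_0,\dots,\alpha_d$.

For $j>d$, the error equals $\prod_i(1-\alpha_i)$ times the divided difference of $t^j$ at $1,\alpha_0,\dots,\alpha_d$. This divided difference is the sum of all monomials of degree $j-d-1$ in these nonnegative numbers, so it is at least $1$. The multiplier is therefore at least $0.9^{d+1}$.

Let $P$ be the sum of the Hermite components of $f^*$ of degree at most $d$. Then $\|f^*-P\|_2\le0.9^{-(d+1)}\|Df^*\|_2$, and (4.4) finishes the proof. ∎

*Proof of Theorem 1.2.* Let $\delta=\min\{\varepsilon/4,\,1/(15k^3)\}$. The tester draws $\lceil2/\delta\rceil$ pairs $(X,Y)$, and rejects if $|Df(X,Y)|>\kappa\sigma$ for one of them. It makes $O(d^4+d/\varepsilon)$ queries, each a standard Gaussian, and it never rejects a $\sigma$-close function.

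If $\Pr[|Df|>\kappa\sigma]>\delta$, it rejects with probability at least $1-e^{-2}$. Otherwise, take $P$ from Theorem 1.5 with $a=\kappa\sigma$, and let $\pi$ be the tail function of $F=f-P$. By Chebyshev's inequality, some $s_0$ with $\sigma\le s_0\le(2d)^{O(d)}\sigma$ has
$$\pi(s_0)\le4\delta+\frac1{9k^2}\le\frac1{3k^2}.$$
Since $DF=Df$, Lemma 4.2 gives $\pi(2\kappa s)\le2\delta+\pi(s)^2$ for all $s\ge s_0$. By induction,
$$\pi\big((2\kappa)^js_0\big)\le\max\{4\delta,\ 2^{-2^j-1}\}.$$
For $j=\lceil\log\log(2/\varepsilon)\rceil$ this is at most $\varepsilon$, and $(2\kappa)^js_0\le(2d\log(2/\varepsilon))^{O(d)}\sigma$. So $f$ is not far. ∎

## 5 Lower bound

Let $G$ be a tensor of order $d+1$ on $\mathbb R^n$ with independent $N(0,1)$ entries. Put
$$\phi(x)=(x/\sqrt n)^{\otimes(d+1)},\qquad Q(x)=\langle G,\phi(x)\rangle.$$
The covariance of $Q$ is $(\langle x,y\rangle/n)^{d+1}$. We show that $Q$ is far from $\mathcal P_d$, although few queries cannot certify this.

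**Lemma 5.1.** *With probability tending to $1$ as $n\to\infty$, the function $Q$ is $(1/10,1/20)$-far with respect to $N(0,I_n)$.*

*Proof.* Draw $M=\lceil n^{d+1/2}\rceil$ independent Gaussian points $X_i$, and let $K_{ij}=(\langle X_i,X_j\rangle/n)^{d+1}$. Then
$$\mathbb E\|K-I\|_F^2=O_d(M/n+M^2/n^{d+1})=o(M).$$
We can write $(Q(X_i))_i=K^{1/2}\zeta$, where $\zeta$ is a standard Gaussian vector independent of the points. Since $\|K^{1/2}-I\|_F\le\|K-I\|_F$, with probability $1-o(1)$ we have $|Q(X_i)-\zeta_i|\le1/20$ for all but $0.05M$ indices.

For every $G$ such that $Q$ is not far, some $p\in\mathcal P_d$ is within $1/20$ of $Q$ at $0.85M$ of the points, with conditional probability $1-o(1)$. So it suffices to show that the following event has probability $o(1)$: some $p\in\mathcal P_d$ has $|\zeta_i-p(X_i)|\le1/10$ on a set $J$ of at least $0.8M$ indices.

Fix the points and $J$. Since $\dim\mathcal P_d=o(M)$, the squared distance from $\zeta_J$ to the restrictions of $\mathcal P_d$ is a $\chi^2$ variable with at least $M/2$ degrees of freedom. We use the standard bound $\Pr[\chi^2_\nu\le z\nu]\le(ez)^{\nu/2}$ for $z<1$. It shows that this squared distance is at most $M/100$ with probability at most $(e/50)^{M/4}$. A union bound over $J$ gives $(16e/50)^{M/4}=o(1)$. ∎

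**Lemma 5.2.** *Suppose an algorithm adaptively queries $Q$ at no more than $q$ points of $B(1.1\sqrt n)$. With probability at least $0.99$, some $p\in\mathcal P_d$ is within $11\sqrt q\,(4/5)^d$ of $Q$ at all these points.*

*Proof.* Let $x_i$ be the queries, and let $\Pi$ be the orthogonal projection onto the span of the tensors $\phi(x_i)$. Orthonormalize these tensors in the order in which they are queried. Each new direction is determined by the earlier answers and the algorithm's own randomness. So the coordinate of $G$ along it is a fresh standard Gaussian. Hence $\mathbb E|\Pi G|^2\le q$, and $|\Pi G|\le10\sqrt q$ with probability at least $0.99$.

By linear programming duality, the uniform distance from $Q$ to $\mathcal P_d$ on the queried points equals $\sum_i\gamma_iQ(x_i)$ for some $\gamma$ with $\|\gamma\|_1\le1$ that annihilates $\mathcal P_d$. Put $T=\sum_i\gamma_i\phi(x_i)$. The distance is then $\langle\Pi G,T\rangle$.

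On $[-1.21,1.21]$, Chebyshev's theorem approximates $t^{d+1}$ by a polynomial of degree $d$ to within $1.21^{d+1}2^{-d}$. Subtracting that polynomial in the inner sum below gives
$$|T|^2=\sum_j\gamma_j\sum_i\gamma_i\Big(\frac{\langle x_i,x_j\rangle}n\Big)^{d+1}\le1.21^{d+1}2^{-d}.$$
So $|T|\le1.1\,(4/5)^d$, and the Cauchy–Schwarz inequality completes the proof. ∎

*Proof of Theorem 1.3.* Suppose $C\le(5/4)^d/(220\sqrt q)$, and run the tester on $f=20C\sigma Q$. By Lemma 5.1, $f$ is $(1/10,C\sigma)$-far with probability $1-o(1)$. So the tester rejects with probability at least $2/3-o(1)$.

By Lemma 5.2, with probability at least $0.99$ all the answers are within $\sigma$ of a single $p\in\mathcal P_d$. In that case they are also the answers of a $\sigma$-close function, namely $p$ modified at the queried points. The tester cannot reject such a run, which is a contradiction. ∎
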